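\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The optimal gradient estimate]{The optimal gradient estimate on smooth
metric measure spaces with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g,e^{-f}dv)$ be a complete smooth metric measure space with
nonnegative Bakry-\'{E}mery Ricci curvature. Munteanu and Wang proved that
positive $f$-harmonic functions satisfy $|\nabla\log u|\le C(n)\,a$, where $a$
is the linear growth rate of $f$. We determine the best constant in every
dimension: it is $1$ for $n\le 2$ and $\sqrt3$ for all $n\ge3$, and it is
attained. The result follows from sharp estimates which require only an upper
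bound of linear growth on $f$. As a consequence, we obtain the strong
Liouville property under a one-sided sublinear bound on $f$, provided that the
bottom spectrum vanishes or $M$ is a surface.
\end{abstract}

\maketitle

\section{Introduction}

A smooth metric measure space $(M^n,g,e^{-f}dv)$ is a Riemannian manifold
whose volume element has been replaced by $d\mu:=e^{-f}dv$ for a smooth
function $f$. The roles of the Laplacian and of the Ricci tensor are taken by
the $f$-Laplacian and the Bakry-\'{E}mery tensor \cite{BE},
\begin{equation*}
\Delta_f:=\Delta-\nabla f\cdot\nabla,\qquad Ric_f:=Ric+Hess(f).
\end{equation*}
Solutions of $\Delta_fu=0$ are called $f$-harmonic, and the bottom spectrum is
\begin{equation*}
\lambda_1(M):=\inf_{\varphi\in C_0^\infty(M)}
\frac{\int_M|\nabla\varphi|^2d\mu}{\int_M\varphi^2d\mu}.
\end{equation*}
All our manifolds are connected and without boundary. We fix $p\in M$, write
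$r(x):=d(p,x)$, and define the linear growth rate and the upper growth rate of
$f$ by
\begin{equation*}
a:=\limsup_{x\to\infty}\frac{|f|(x)}{r(x)},\qquad
a_+:=\limsup_{x\to\infty}\frac{\max\{f(x),0\}}{r(x)}.
\end{equation*}

By Yau's gradient estimate \cite{Y}, a complete manifold with $Ric\ge0$ has no
nonconstant positive harmonic functions. X.-D. Li \cite{Li} extended the
estimate to the finite dimensional Bakry-\'{E}mery tensors, for which sharp
constants are known, see Dung and Dat \cite{DD}. For $Ric_f$ itself, Yau's
method applies when $|\nabla f|$ is bounded, see Wu \cite{Wu}. Brighton
\cite{B} showed that $Ric_f\ge0$ alone forces bounded $f$-harmonic functions
to be constant. The result closest to ours is due to Munteanu and Wang
\cite[Theorems 1.1 and 1.4]{MW}. With no assumption on $\nabla f$, they proved
that if $M$ is complete and noncompact with $Ric_f\ge0$, then
\begin{equation}\label{i1}
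|\nabla\log u|\le C(n)\,a\qquad\text{and}\qquad\lambda_1(M)\le\frac14a^2,
\end{equation}
where $u$ is any positive $f$-harmonic function. Related estimates under other
curvature conditions are in \cite{MW2,F}.

The constant $C(n)$ in (\ref{i1}) comes from Moser iteration and, to our
knowledge, its best value has not been determined. The model $f=ax_1$,
$u=e^{ax_1}$ on $\mathbb{R}^n$ suggests the value $1$. Our main result shows
that this is correct only in dimensions one and two.

\begin{theorem}\label{A}
Let $(M^n,g,e^{-f}dv)$ be a complete noncompact smooth metric measure space
with $Ric_f\ge0$ and $a<\infty$. Then every positive $f$-harmonic function $u$
satisfies
\begin{equation*}
\sup_M|\nabla\log u|\le
\begin{cases}
a&\text{if }n\le2,\\
\sqrt3\,a&\text{if }n\ge3.
\end{cases}
\end{equation*}
For every $n\ge1$ and $a>0$, equality holds for some such $(M^n,g,f)$ and $u$.
\end{theorem}

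The extremal example in dimension three is explicit. Its metric is the product
of a line with Hamilton's cigar soliton, and its weight $f$ is asymptotic to
the maximum of two linear functions.

We deduce Theorem \ref{A} from two estimates in which no lower bound on $f$ is
assumed. The first holds in all dimensions.

\begin{theorem}\label{B}
Let $(M^n,g,e^{-f}dv)$ be a complete noncompact smooth metric measure space
with $Ric_f\ge0$ and $a_+<\infty$. Then every positive $f$-harmonic function
$u$ satisfies
\begin{equation}\label{i2}
\sup_M|\nabla\log u|^2\le4\lambda_1(M)
+\frac{a_+}{2}\left(a_++\sqrt{a_+^2+32\lambda_1(M)}\right).
\end{equation}
\end{theorem}

For $n\ge4$, equality in (\ref{i2}) occurs for every prescribed pair of values
$a_+\ge0$ and $\lambda_1(M)\ge0$. For $n=3$ our examples cover the range
$4\lambda_1(M)\le3a_+^2$, which contains the case needed for Theorem \ref{A}.
On surfaces, the bottom spectrum drops out of the estimate.

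\begin{theorem}\label{C}
Under the assumptions of Theorem \ref{B}, if $n\le2$, then
$|\nabla\log u|\le a_+$ on $M$.
\end{theorem}

In view of (\ref{i1}), the following consequence contains the strong Liouville
theorem of \cite{MW}, where $|f|$ is assumed to be sublinear.

\begin{corollary}
Let $(M^n,g,e^{-f}dv)$ be complete and noncompact with $Ric_f\ge0$ and
$f\le o(r)$. Then every positive $f$-harmonic function satisfies
$|\nabla\log u|\le2\sqrt{\lambda_1(M)}$. If $\lambda_1(M)=0$ or $n\le2$, then
$u$ is constant.
\end{corollary}

Let us describe the proofs. We may assume that $u$ is a minimal positive
$f$-harmonic function. Put $S=\sup|\nabla\log u|$ and $Z=2\sqrt{\lambda_1(M)}$,
and run the Doob transform of the heat flow by $u$, starting from the square of
an almost minimizer for $\lambda_1(M)$. Up to small errors, the entropy
eventually grows at rate at least $S^2-Z^2$, while the mass travels at speed at
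most $\sqrt{S^2+Z^2}$. A lower bound for the volume of balls shows that the
entropy gained per unit distance is at most $a_+$. Hence
$S^2-Z^2\le a_+\sqrt{S^2+Z^2}$, which is (\ref{i2}). The splitting of entropy
production into a forward and a backward Fisher information, and their
monotonicity, come from the theory of entropic interpolations, see L\'{e}onard
\cite{Le} and Conforti \cite{Co}. Comparing entropy with speed is a familiar
idea for Brownian motion on covering spaces \cite{Ka}. For Theorem \ref{C} we
use in addition a degree argument, which produces a point whose heat kernel,
after a very long time, is concentrated where $|\nabla\log u|$ is almost
maximal.

Section \ref{Vol} contains the volume and entropy estimates. Theorem \ref{B} is
proved in Section \ref{harmonic}, and the extremal examples are constructed in
Section \ref{Sharp}. In Section \ref{Surf} we treat surfaces and complete the
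proof of Theorem \ref{A}.

\section{Volume and entropy estimates}\label{Vol}

In this section we bound the weighted volume of balls from below and deduce an
upper bound for the entropy. Here and in Sections \ref{harmonic} and
\ref{Surf}, $M$ is complete and noncompact, $Ric_f\ge0$ and $a_+<\infty$. We
assume $n\ge2$, as the case $n=1$ follows by taking the product with a circle.
Constants $C$ and $c$ are positive and may depend on $(M,g,f,p)$. None of them
enters the final estimates.

Write $dv=J(t,\xi)\,dt\,d\xi$ in polar coordinates at a point, and let
$J_f:=e^{-f}J$ and $m:=J'/J$. Before the cut locus,
\begin{equation}\label{v1}
m'+\frac{m^2}{n-1}+Ric(\partial_t,\partial_t)\le0.
\end{equation}
In particular $m-f'$ is nonincreasing, so $\Delta_fr\le C(1+r^{-1})$, see
\cite{WW}. Therefore $\rho:=\sqrt{1+r^2}$ satisfies
\begin{equation}\label{v2}
|\nabla\rho|\le1,\qquad\Delta_f\rho\le C_0
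\end{equation}
on $M$, in the sense of barriers and of distributions.

\begin{lemma}\label{Int}
Let $\Lambda_0:=2C_0+2$. Then $\int_Mue^{-\Lambda_0\rho}d\mu<\infty$ for every
positive $f$-harmonic function $u$, and in particular for $u=1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Int}]
Let $\eta(t):=\int_t^\infty(e^{-\Lambda_0s}-e^{-\Lambda_0R})_+ds$. The function
$\eta(\rho)$ has compact support and, as a distribution,
\begin{equation*}
\Delta_f\eta(\rho)\ge(\Lambda_0|\nabla\rho|^2-C_0)\,
e^{-\Lambda_0\rho}\,1_{\{\rho<R\}}.
\end{equation*}
Since $|\nabla\rho|^2\ge\frac12$ for $r\ge1$, testing against $u$ gives
\begin{equation*}
\int_{\{r\ge1,\ \rho<R\}}ue^{-\Lambda_0\rho}d\mu\le C_0\int_{B_p(1)}u\,d\mu.
\end{equation*}
Now let $R\to\infty$.
\end{proof}

The point of the next lemma is that the coefficient of $r(x)$ can be made as
close to $a_+$ as we wish. As in the volume upper bound of
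\cite[Lemma 2.1]{MW2}, we apply the Cauchy-Schwarz inequality to the quadratic
term of (\ref{v1}).

\begin{lemma}\label{Low}
For every $\alpha>a_+$ there is $C$ such that for all $x\in M$ and $s>0$,
\begin{equation*}
-\log\mu(B_x(s))\le\alpha\,r(x)+C\left(s+\frac{1+r(x)}{s}\right).
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Low}]
Choose $b$ with $f\le\alpha r+b$, and put $R:=r(x)$. For $R\le10$ the claim
follows from $\mu(B_x(s))\ge c\min\{s,1\}^n$. Let $R>10$. By monotonicity in
$s$, it suffices to prove
\begin{equation}\label{v3}
\mu(B_x(s))\ge e^{-\alpha R-CR/s}\qquad\text{for }0<s\le\sqrt R.
\end{equation}

We use polar coordinates at $x$. Let $\Theta$ be the set of directions $\xi$
whose geodesic meets $B_p(1)$ before its cut point, and set $L:=R-2$. If such a
meeting occurs at time $t_0$, then $L+1<t_0<L+3$, and the geodesic lies in
$B_p(5)$ during $[L-1,t_0]$. On this interval $m$ is finite and
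$m'\le C-m^2/(n-1)$. Riccati comparison gives $m\le C$ on $[L,t_0]$ and
$m(L)\ge-C$. The first of these bounds implies
\begin{equation}\label{v4}
\mu(B_p(1))\le C\int_\Theta J_f(L,\xi)\,d\xi.
\end{equation}

Fix $\xi\in\Theta$. For $0\le t<L$ let $\gamma(t):=\exp_x((L-t)\xi)$, so that
$r(\gamma(t))\le t+4$, and define
\begin{equation*}
\ell(t):=\log\frac{J(L,\xi)}{J(L-t,\xi)},\qquad
G(t):=\ell(t)+f(\gamma(t))-\alpha(t+4)-b.
\end{equation*}
Then $G\le\ell$ and $G'(0)\ge-C$. By (\ref{v1}) and $Ric_f\ge0$ we have
$G''\ge(\ell')^2/(n-1)$. Since $\ell(0)=0$,
\begin{equation*}
G_+^2(t)\le t\int_0^t(\ell')^2\le(n-1)R\,(G'(t)+C).
\end{equation*}
Thus there is $C_1$ such that $G'\ge G^2/(2(n-1)R)$ wherever
$G\ge C_1\sqrt R$. If $G(t)\ge C_1\sqrt R$, this differential inequality
persists on $[t,L)$, and integrating it yields $G(t)\le2(n-1)R/(L-t)$.
Consequently $G(t)\le CR/s$ whenever $s/2\le L-t\le s$. For these $t$,
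\begin{equation*}
J_f(L-t,\xi)=J(L,\xi)\,e^{-G(t)-\alpha(t+4)-b}
\ge c\,J_f(L,\xi)\,e^{-\alpha R-CR/s}.
\end{equation*}
Integrating in $t$ and $\xi$ and using (\ref{v4}), we get
$\mu(B_x(s))\ge cs\,e^{-\alpha R-CR/s}$. As $-\log(cs)\le CR/s$, this proves
(\ref{v3}).
\end{proof}

We next collect the facts we need about the heat semigroup
$P_t=e^{t\Delta_f}$. For $\Lambda>0$, (\ref{v2}) gives
$\Delta_fe^{\Lambda\rho}\le c_\Lambda e^{\Lambda\rho}$ with
$c_\Lambda:=C_0\Lambda+\Lambda^2$. So $e^{\Lambda\rho-c_\Lambda t}$ is a
supermartingale along the diffusion generated by $\Delta_f$; the cut locus
contributes a term of the favorable sign \cite{Ke}. It follows that $P_t1=1$,
that $P_te^{\Lambda\rho}\le e^{c_\Lambda t}e^{\Lambda\rho}$, and that the
probability of leaving $B_p(R)$ before a given time decays faster than any
exponential in $R$. By optional stopping,
\begin{equation}\label{v5}
P_t\phi-\phi=\int_0^tP_s(\Delta_f\phi)\,ds
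\end{equation}
whenever $\phi$ is smooth and both $\phi$ and $\Delta_f\phi$ grow at most
exponentially. By the symmetry of $P_t$, the Cauchy-Schwarz inequality and
Lemma \ref{Int}, we also have
\begin{equation}\label{v6}
\sup_{0\le t\le T}\int_Me^{\Lambda\rho}
\left(P_t\phi+\sqrt{P_t\phi}\right)d\mu<\infty
\end{equation}
for all $\Lambda,T>0$ and all bounded $\phi\ge0$ of compact support.

The condition $Ric_f\ge0$ implies the well known inequalities \cite{BGL}
\begin{equation}\label{v7}
|\nabla P_t\phi|\le P_t|\nabla\phi|,\qquad
P_t(\phi^2)-(P_t\phi)^2\le2tP_t|\nabla\phi|^2.
\end{equation}
By cutting off, they hold for all locally Lipschitz $\phi$ such that
$|\phi|+|\nabla\phi|$ grows at most exponentially.

For a probability measure $\nu=\omega\mu$ with finite second moment, define its
entropy, Fisher information and mean distance by
\begin{equation*}
H(\nu):=\int_M\omega\log\omega\,d\mu,\qquad
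I(\nu):=4\int_M|\nabla\sqrt\omega|^2d\mu,\qquad
D(\nu):=\int_Mr\,d\nu.
\end{equation*}
The HWI inequality of Otto and Villani \cite{OV} (see \cite[Chapter 20]{V} and
\cite{AGS} for the present generality) states that, when $Ric_f\ge0$, any two
such measures satisfy
\begin{equation}\label{v8}
H(\nu)\le H(\nu')+W_2(\nu,\nu')\sqrt{I(\nu)},
\end{equation}
where $W_2$ is the quadratic Wasserstein distance.

\begin{proposition}\label{Ent}
For every $\alpha>a_+$ there is $C$ such that for all $\nu$ as above,
\begin{equation*}
-C\left(1+D(\nu)\right)\le H(\nu)\le\alpha D(\nu)+C\left(1+\sqrt{I(\nu)}\right).
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Ent}]
The lower bound is Jensen's inequality for the finite measure
$e^{-\Lambda_0\rho}\mu$. For the upper bound, apply Lemma \ref{Low} with a
number in $(a_+,\alpha)$ and fix $s$ so large that
$-\log\mu(B_x(s))\le\alpha r(x)+C$ for all $x$. Let $\mu_x$ be the normalized
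restriction of $\mu$ to $B_x(s)$, and let $\nu':=\int\mu_x\,d\nu(x)$. Then
$W_2(\nu,\nu')\le s$, and by convexity
\begin{equation*}
H(\nu')\le\int_MH(\mu_x)\,d\nu(x)=-\int_M\log\mu(B_x(s))\,d\nu(x)
\le\alpha D(\nu)+C.
\end{equation*}
The claim follows from (\ref{v8}).
\end{proof}

\section{Positive $f$-harmonic functions}\label{harmonic}

In this section we prove Theorem \ref{B}. The first step is a qualitative
bound. It does not follow from (\ref{i1}), since $a$ may be infinite.

\begin{proposition}\label{Fin}
If $u>0$ is $f$-harmonic on $M$, then $\sup_M|\nabla\log u|<\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Fin}]
Here constants may depend on $u$. Normalize $u(p)=e^2$ and let
$N(R):=\sup_{B_p(R)}\log u\ge2$. We claim that for $0<\epsilon\le\frac12$,
$R\ge1$ and $\delta>0$,
\begin{equation}\label{a1}
\sup_{B_p(R)}|\nabla u^\epsilon|^2\le
C\left(\frac1{\delta^2}+\frac\epsilon\delta\right)e^{2\epsilon N(R+\delta)}.
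\end{equation}
This is the computation of \cite{B} and \cite[Proposition 3.3]{MW}. Put
$w:=u^\epsilon$, $\sigma:=|\nabla w|^2$ and $\kappa:=(1-\epsilon)/\epsilon$.
Then $\Delta_fw=-\kappa\sigma/w$, and by the Bochner formula
\begin{equation*}
\frac12\Delta_f\sigma\ge\kappa\frac{\sigma^2}{w^2}
-\frac\kappa w\langle\nabla w,\nabla\sigma\rangle.
\end{equation*}
Take a nonincreasing radial cut-off $\chi$, equal to $1$ on $B_p(R)$ and
supported in $B_p(R+\delta)$, with $|\nabla\chi|\le C\delta^{-1}$ and
$\Delta_f\chi\ge-C(\delta^{-2}+\delta^{-1})$. At a positive maximum of
$G:=\chi^2\sigma$, using Calabi's trick at the cut locus, we find
\begin{equation*}
\frac G{w^2}\le2|\nabla\chi|\frac{\sqrt G}{w}
+\frac1\kappa\left(3|\nabla\chi|^2-\chi\Delta_f\chi\right).
\end{equation*}
As $\kappa^{-1}\le2\epsilon$, this gives (\ref{a1}).

Given $R_0\ge1$, let $R\in[R_0,R_0+1)$ maximize $(R_0+1-R)N(R)$, and put
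$\delta:=(R_0+1-R)/4$. Then
\begin{equation*}
N(R+2\delta)\le2N(R),\qquad N(R_0)\le4\delta N(R).
\end{equation*}
With $\epsilon:=1/N(R)$, (\ref{a1}) yields $|\nabla u^\epsilon|\le C/\delta$ on
$B_p(R+\delta)$. At some $x\in\overline{B_p(R)}$ we have $u^\epsilon(x)=e$, so
$u\ge e^{N(R)/2}$ on $B_x(c\delta)$. By Lemmas \ref{Int} and \ref{Low},
\begin{equation*}
e^{N(R)/2}e^{-CR/\delta}\le\int_{B_x(c\delta)}u\,d\mu\le Ce^{\Lambda_0R}.
\end{equation*}
Hence $\delta N(R)\le CR$, and so $N(R_0)\le CR_0$ for all $R_0\ge1$.

Finally, for any $R\ge2$, take $\delta=R$ and $\epsilon=1/R$ in (\ref{a1}). We
get $u^{2/R}|\nabla\log u|^2\le C$ on $B_p(R)$, and we let $R\to\infty$.
\end{proof}

Recall that a positive $f$-harmonic function $u$ is minimal if every
$f$-harmonic function between $0$ and $u$ is a multiple of $u$. It is enough to
prove Theorems \ref{B} and \ref{C} for minimal functions. Indeed, fix $x\in M$
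and a unit vector $e\in T_xM$. The positive $f$-harmonic functions with
$u(x)=1$ form a convex set, which is compact in $C^1_{loc}$ by the local
Harnack inequality and elliptic estimates. By the Krein-Milman theorem, the
linear functional $u\mapsto\langle\nabla u(x),e\rangle$ attains its maximum at
an extreme point, and extreme points are minimal.

From now on we write
\begin{equation*}
h:=\log u,\qquad q:=|\nabla h|^2=-\Delta_fh,\qquad S:=\sup_M|\nabla h|<\infty.
\end{equation*}
For $\varphi\in C_0^\infty(M)$, integration by parts gives
\begin{equation}\label{a2}
4\int_Mu\left|\nabla\left(\varphi u^{-1/2}\right)\right|^2d\mu
=4\int_M|\nabla\varphi|^2d\mu-\int_Mq\varphi^2d\mu.
\end{equation}

\begin{lemma}\label{Min}
We have $P_tu=u$. If $u$ is minimal, then $P_t(uq)$ increases to $S^2u$ as
$t\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Min}]
Since $u$ and $|\nabla u|$ grow at most exponentially, (\ref{v5}) gives
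$P_tu=u$, and (\ref{v7}) gives
\begin{equation*}
|\nabla u|^2\le\left(P_t|\nabla u|\right)^2\le P_tu\cdot P_t(uq).
\end{equation*}
Thus $uq\le P_t(uq)\le S^2u$. By the semigroup property, $P_t(uq)$ increases to
a function $u_\infty$ with $P_tu_\infty=u_\infty$. Being a stationary solution
of the heat equation, $u_\infty$ is $f$-harmonic. By minimality $u_\infty/u$ is
constant. Since $q\le u_\infty/u\le S^2$ everywhere, this constant is $S^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $u$ be minimal. Take $\varphi\in C_0^\infty(M)$ with
$\int_M\varphi^2d\mu=1$, and put
\begin{equation*}
Z^2:=4\int_M|\nabla\varphi|^2d\mu,\qquad\psi:=\varphi u^{-1/2},\qquad
w:=P_t(\psi^2),\qquad\nu_t:=uw\,\mu.
\end{equation*}
By Lemma \ref{Min} and (\ref{v6}), $\nu_t$ is a probability measure with finite
second moment. For $t>0$ define
\begin{equation*}
A(t):=\int_Mq\,d\nu_t,\qquad B(t):=\int_M|\nabla\log w|^2d\nu_t.
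\end{equation*}
By symmetry and Lemma \ref{Min},
\begin{equation}\label{a3}
A(t)=\int_M\psi^2P_t(uq)\,d\mu\nearrow S^2.
\end{equation}
By (\ref{v7}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{a4}
|\nabla w|^2\le4w\,P_t|\nabla\psi|^2.
\end{equation}
Together with $P_tu=u$ and (\ref{a2}), this shows
\begin{equation}\label{a5}
B(t)\le4\int_Mu\,P_t|\nabla\psi|^2d\mu=4\int_Mu|\nabla\psi|^2d\mu\le Z^2.
\end{equation}

The density of $\nu_t$ solves
\begin{equation*}
\partial_t(uw)=-e^f\operatorname{div}\left(e^{-f}uwV\right),\qquad
V:=\nabla h-\nabla\log w.
\end{equation*}
Integrating by parts, we obtain
\begin{align}
\int_M\langle\nabla h,\nabla\log w\rangle\,d\nu_t
&=\int_M\langle\nabla u,\nabla w\rangle\,d\mu=0,\label{a6}\\
\frac d{dt}H(\nu_t)&=\int_M\langle\nabla h+\nabla\log w,V\rangle\,d\nu_t
=A(t)-B(t),\label{a7}\\
\frac d{dt}D(\nu_t)&=\int_M\langle\nabla r,V\rangle\,d\nu_t,\label{a8}
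\end{align}
where the last two identities are understood in integrated form. To justify
them, insert a cut-off $\chi$ with $|\nabla\chi|\le1/R$ which equals $1$ on
$B_p(R)$. The error terms are bounded by $1/R$ times the integral of
\begin{equation*}
w|\nabla u|+\left(1+r+|\log(uw)|\right)uw|V|.
\end{equation*}
Since $w$ is bounded, so is $\sqrt w\,|\log w|$. By (\ref{a4}), the last
expression is therefore at most $Ce^{Cr}\sqrt{P_t(\psi^2+|\nabla\psi|^2)}$. By
(\ref{v6}), the errors tend to zero as $R\to\infty$, locally uniformly in $t$.

Set $k:=\sqrt{S^2+Z^2}$. From (\ref{a3}), (\ref{a5}) and (\ref{a6}),
\begin{equation*}
I(\nu_t)=\int_M|V|^2d\nu_t=A(t)+B(t)\le k^2.
\end{equation*}
So (\ref{a8}) gives $D(\nu_T)\le D(\nu_1)+kT$ for $T\ge1$. For any
$\alpha>a_+$, (\ref{a7}) and Proposition \ref{Ent} now yield
\begin{equation*}
H(\nu_1)+\int_1^T\left(A(t)-Z^2\right)dt\le H(\nu_T)
\le\alpha\left(D(\nu_1)+kT\right)+C(1+k).
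\end{equation*}
Divide by $T$, let $T\to\infty$ and then $\alpha\to a_+$. We arrive at
\begin{equation}\label{a9}
S^2-Z^2\le a_+k.
\end{equation}
This reads $k^2-a_+k-2Z^2\le0$, whence $2k\le a_++\sqrt{a_+^2+8Z^2}$. Insert
this into (\ref{a9}) and let $Z^2\to4\lambda_1(M)$ to obtain (\ref{i2}).
\end{proof}

\section{Sharpness}\label{Sharp}

In this section we construct the extremal examples.

\begin{theorem}\label{Ex}
Let $b\ge0$ and $\lambda\ge0$. Assume that $n\ge4$, or that $n=3$ and
$4\lambda\le3b^2$. Then there is a complete noncompact $(M^n,g,e^{-f}dv)$ with
$Ric_f\ge0$, $a_+=b$ and $\lambda_1(M)=\lambda$, and a positive $f$-harmonic
function $u$ on it, for which equality holds in (\ref{i2}). If $4\lambda=b^2$,
then in this example $a=b$ and $\sup_M|\nabla\log u|=\sqrt3\,a$.
\end{theorem}

The construction interpolates between two weights. For $t\in\mathbb{R}$ let
\begin{equation*}
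U(t):=\int_0^1e^{st}ds,\qquad\Phi(t):=\log U'(t)=\log\int_0^1se^{st}ds.
\end{equation*}
Then $\Phi$ is convex, $0<\Phi'<1$, and
$\Phi(t)=\max\{t,0\}+O(\log(2+|t|))$. Also $0<U'/U<1$, and $U'/U\to1$ as
$t\to+\infty$.

\begin{lemma}\label{Two}
Let $f_0$ and $w$ be smooth functions with $Ric_{f_0}\ge0$, $Ric_{f_0+w}\ge0$
and $\Delta_{f_0}w=0$. Then $f:=f_0+\Phi(w)$ satisfies $Ric_f\ge0$, and
$u:=U(w)$ is positive and $f$-harmonic.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Two}]
We compute
\begin{align*}
Ric_f&=(1-\Phi')Ric_{f_0}+\Phi'Ric_{f_0+w}+\Phi''\,dw\otimes dw\ge0,\\
\Delta_fu&=U'\Delta_{f_0}w+(U''-\Phi'U')|\nabla w|^2=0.\qedhere
\end{align*}
\end{proof}

For $\kappa>0$, the cigar soliton $\Sigma_\kappa$ of Hamilton \cite{H} is
$\mathbb{R}^2$ with the metric and potential
\begin{equation*}
dy^2+\kappa^{-2}\tanh^2(\kappa y)\,d\theta^2,\qquad
F_\kappa:=-2\log\cosh(\kappa y),
\end{equation*}
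where $y\ge0$ is the distance to the tip. It has positive curvature and
$Ric_{F_\kappa}=0$. On radial functions,
$\Delta_{F_\kappa}=\partial_y^2+2\kappa\coth(2\kappa y)\partial_y$. In
particular, $\Delta_{F_\kappa}F_\kappa=-4\kappa^2$.

\begin{lemma}\label{Cig}
There is a smooth radial function $\phi>0$ on $\Sigma_\kappa$ such that
$\Delta_{F_\kappa}\phi=-\kappa^2\phi$ and $Hess(\log\phi)\le0$. Moreover,
$z:=-\phi'/\phi$ increases from $0$ to $\kappa$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Cig}]
In the variable $\cosh(2\kappa y)$, the equation is Legendre's equation of
degree $-\frac12$. Its solution regular at the tip is
\begin{equation*}
\phi(y)=\frac1\pi\int_0^\pi
\left(\cosh(2\kappa y)+\sinh(2\kappa y)\cos s\right)^{-1/2}ds>0.
\end{equation*}
We have
\begin{equation*}
z'=\kappa^2+z^2-2\kappa\coth(2\kappa y)\,z,\qquad z(0)=0,\qquad
z'(0)=\kappa^2/2.
\end{equation*}
At a first point where $z=\kappa$ we would have $z'<0$, so $z<\kappa$
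everywhere. At a first zero of $z'$ we would have
$z''=4\kappa^2z/\sinh^2(2\kappa y)>0$, so $z'>0$ everywhere. The limit
$z_\infty$ of $z$ then satisfies $(z_\infty-\kappa)^2=0$. Finally, the
eigenvalues of $Hess(\log\phi)$ are $-z'$ and $-2\kappa z/\sinh(2\kappa y)$,
which are negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ex}]
Taking the product with a flat torus changes none of the relevant quantities,
so we may raise the dimension freely. If $\lambda=0$, take $M=\mathbb{R}$,
$f=\Phi(bx)$ and $u=U(bx)$. Then $a_+=b=\sup|\nabla\log u|$, and
$\lambda_1(M)=0$ because the weighted volume grows polynomially.

Let $\lambda>0$. Define $\beta>0$ by $\beta(2\beta+b)=4\lambda$, and put
$\alpha:=\beta+b$ and $\kappa:=\sqrt{\alpha\beta}$. Note that
$\beta^2+\kappa^2=4\lambda$, and that $4\lambda\le3b^2$ is equivalent to
$\beta\le b$. We choose a manifold $N$ and a function $X$ on it as follows. If
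$\beta\le b$, let $N=\mathbb{R}$ with coordinate $x$, and $X:=x$. If $\beta>b$,
let $N=\Sigma_{\beta/2}$, with $x\ge0$ the distance to the tip, and
$X:=-F_{\beta/2}/\beta$. In both cases
\begin{equation*}
Ric_N=\beta\,Hess(X)\ge0,\qquad\Delta X+\beta|\nabla X|^2=\beta.
\end{equation*}
Moreover $X=x+O(1)$, $|\nabla X|\le1$, and $|\nabla X|\to1$ as $x\to+\infty$.

On $M:=N\times\Sigma_\kappa$ define
\begin{equation*}
f_0:=-\beta X+F_\kappa-\log\phi,\qquad w:=\alpha X+\log\phi.
\end{equation*}
Then $Ric_{f_0}=-Hess(\log\phi)\ge0$, $Ric_{f_0+w}=\alpha\,Hess(X)\ge0$, and
\begin{equation*}
\Delta_{f_0}w=\alpha\left(\Delta X+\beta|\nabla X|^2\right)
+\frac{\Delta_{F_\kappa}\phi}{\phi}=\alpha\beta-\kappa^2=0.
\end{equation*}
Let $f$ and $u$ be given by Lemma \ref{Two}. We have
\begin{equation*}
|\nabla\log u|^2=\left(\frac{U'(w)}{U(w)}\right)^2
\left(\alpha^2|\nabla X|^2+z^2\right).
\end{equation*}
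Letting first $x\to+\infty$ and then $y\to\infty$, we see that
\begin{equation}\label{e1}
\sup_M|\nabla\log u|^2=\alpha^2+\kappa^2
=4\lambda+\frac b2\left(b+\sqrt{b^2+32\lambda}\right),
\end{equation}
where we have used $b^2+32\lambda=(\alpha+3\beta)^2$.

With the base point $x=y=0$ we have $r^2=x^2+y^2$ and
\begin{equation*}
f=\max\{-\beta x-\kappa y,\ bx-2\kappa y\}+o(r).
\end{equation*}
As $y\ge0$, and either $\beta\le b$ or $x\ge0$, the maximum is at most $br$,
with equality for $y=0$ and $x>0$. So $a_+=b$. The first entry of the maximum
shows that $f\ge-2\sqrt\lambda\,r-o(r)$. The Riemannian volume of $M$ grows
polynomially, so $e^{-(\sqrt\lambda+\varepsilon)r}\in W^{1,2}(\mu)$ for all
$\varepsilon>0$. These test functions give $\lambda_1(M)\le\lambda$. Comparing
(\ref{e1}) with Theorem \ref{B} gives $\lambda_1(M)\ge\lambda$, and so equality
holds in (\ref{i2}).

If $4\lambda=b^2$, the two bounds on $f$ show that $a=b$. In this case
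$M=\mathbb{R}\times\Sigma_\kappa$ with $\beta=a/2$, $\alpha=3a/2$ and
$\kappa=\sqrt3\,a/2$, and (\ref{e1}) equals $3a^2$.
\end{proof}

We note that the Liouville property for surfaces with $f$ bounded above fails
in dimension three, even for steady Ricci solitons. Indeed,
$e^{\kappa x}\phi(y)$ is $f$-harmonic on $\mathbb{R}\times\Sigma_\kappa$ for
$f=F_\kappa\le0$.

\section{Surfaces}\label{Surf}

In this section we prove Theorem \ref{C}. We begin with two lemmas which are
valid in any dimension.

Let $\nu_{x,t}$ be the heat kernel measure, defined by
$\int\phi\,d\nu_{x,t}=P_t\phi(x)$. When $Ric_f\ge0$, the heat flow is the
$W_2$-gradient flow of the geodesically convex functional $H$, see
\cite{AGS,AGMR}. We use the following standard consequences. For $t>0$, the
quantities $H(\nu_{x,t})$ and $D(\nu_{x,t})$ are locally absolutely continuous
in $t$, $I(\nu_{x,t})$ is finite and nonincreasing in $t$, and almost
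everywhere
\begin{equation}\label{s1}
\frac d{dt}H(\nu_{x,t})=-I(\nu_{x,t}),\qquad
\left|\frac d{dt}D(\nu_{x,t})\right|\le\sqrt{I(\nu_{x,t})}.
\end{equation}

\begin{lemma}\label{Time}
For every $k>a_+$ there is $C$ such that, for all $x\in M$ and $t\ge1$,
\begin{equation*}
I(\nu_{x,t})\ge k^2\quad\text{implies}\quad t\le C\left(1+D(\nu_{x,t})\right).
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Time}]
Write $D:=D(\nu_{x,t})$ and, for $0<s\le t$,
\begin{equation*}
E(s):=H(\nu_{x,s})-H(\nu_{x,t})=\int_s^tI(\nu_{x,s'})\,ds'.
\end{equation*}
Since $I\ge k^2$ on $(0,t]$, (\ref{s1}) gives $D(\nu_{x,s})\le D+E(s)/k$. Apply
Proposition \ref{Ent} with $\alpha\in(a_+,k)$ and absorb the term
$\alpha E(s)/k$. We obtain, for almost every $s$,
\begin{equation*}
E(s)\le C_1\left(1+D+\sqrt{-E'(s)}\right).
\end{equation*}
If $E(t/2)\ge2C_1(1+D)$, then $-E'\ge E^2/(4C_1^2)$ on $(0,t/2)$, and
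integration gives $E(t/2)\le8C_1^2/t$. So in all cases
\begin{equation*}
\frac12k^2t\le E(t/2)\le2C_1(1+D)+8C_1^2.\qedhere
\end{equation*}
\end{proof}

Let $u$ be a nonconstant minimal positive $f$-harmonic function, with $h$, $q$
and $S$ as in Section \ref{harmonic}. By (\ref{a2}) and the density of
$C_0^\infty(M)$ in $W^{1,2}(\mu)$, we have $P_tq(x)\le I(\nu_{x,t})$. For
$\tau>0$ define
\begin{equation*}
q_\tau:=\frac1\tau\int_0^\tau P_sq\,ds=\frac{h-P_\tau h}{\tau},
\end{equation*}
the equality being (\ref{v5}). By (\ref{v7}) and the monotonicity of $I$,
\begin{equation}\label{s2}
0\le q_\tau\le S^2,\qquad|\nabla q_\tau|\le\frac{2S}\tau,\qquad
P_tq_\tau(x)\le I(\nu_{x,t}).
\end{equation}

\begin{lemma}\label{Path}
For every $\eta>0$ there is $C_2$ with the following property. For all large
$\tau$ there is a continuous path
\begin{equation*}
\gamma\subset B_p(C_2\tau)\cap\{q_\tau\ge S^2-\eta\}
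\end{equation*}
whose endpoints $y_-$ and $y_+$ satisfy $h(y_+)-h(y_-)\ge S^2\tau/2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Path}]
Let $Y_t$ be the diffusion starting at $p$ and generated by
$\mathcal L:=\Delta_f+2\nabla h\cdot\nabla$. Its semigroup is
$\phi\mapsto u^{-1}P_t(u\phi)$. By Lemma \ref{Min} it does not explode, and
$\mathbb E\,q(Y_t)\nearrow S^2$.

We have $\mathcal Lh=q$, $\Delta_fP_sh=-P_sq$ and $|\nabla P_sh|^2\le P_sq$.
Therefore
\begin{equation}\label{s3}
\mathcal L(h-P_sh)=q+P_sq-2\langle\nabla h,\nabla P_sh\rangle
\ge\left(\sqrt q-\sqrt{P_sq}\right)^2\ge\frac{(q-P_sq)^2}{4S^2}.
\end{equation}
Since $0\le h-P_sh\le S^2s$, It\^{o}'s formula gives
$\int_0^\infty\mathbb E(q-P_sq)^2(Y_t)\,dt\le4S^4s$. Averaging over
$s\in[0,\tau]$, we get
\begin{equation*}
\int_0^\infty\mathbb E(q-q_\tau)^2(Y_t)\,dt\le2S^4\tau.
\end{equation*}
Fix $j\ge1$ with $S^2\sqrt{2/j}\le\eta/20$. There is $t_0\in[j\tau,2j\tau]$
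with $\mathbb E|q-q_\tau|(Y_{t_0})\le\eta/20$. For large $\tau$ it follows that
$\mathbb E(S^2-q_\tau)(Y_{t_0})\le\eta/10$.

We show that the path $Y|_{[t_0,t_0+\tau]}$ has each of the three required
properties with probability at least $9/10$, which proves the Lemma. First, by
(\ref{s3}), $(S^2-q_\tau)(Y_t)$ is a nonnegative supermartingale. By the
maximal inequality, it stays below $\eta$ for all $t\ge t_0$ with probability
at least $9/10$. Second, $h(Y_{t_0+\tau})-h(Y_{t_0})$ is the sum of
$\int_{t_0}^{t_0+\tau}q(Y_t)\,dt$ and a martingale increment of variance at
most $2S^2\tau$. After division by $\tau$, it therefore tends to $S^2$ in
$L^1$. Third, $\mathcal L\rho\le C_0+2S$, so $\rho(Y_t)$ is bounded by
$1+(C_0+2S)t$ plus a martingale of quadratic variation at most $2t$. Hence
$\mathbb E\sup_{t\le3j\tau}\rho(Y_t)\le C\tau$ for $\tau\ge1$, and Markov's
inequality provides $C_2$.
\end{proof}

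\begin{proof}[Proof of Theorem \ref{C}]
Passing to the universal cover does not increase $a_+$. So we may assume that
$M$ is diffeomorphic to $\mathbb{R}^2$, and then that $u$ is minimal. Suppose
that $S>a_+$. Fix $k\in(a_+,S)$ and let $\eta:=(S^2-k^2)/3$. For large $\tau$,
let $\gamma$ be the path from Lemma \ref{Path}. We will find a heat kernel
measure which violates Lemma \ref{Time}.

We first extend $\gamma$ to a line. Choose regular values $c_\pm$ of $h$ with
\begin{equation*}
h(y_-)<c_-<c_+<h(y_+),\qquad c_+-c_-\ge S^2\tau/3,
\end{equation*}
and let $O_+:=\{h>c_+\}$ and $O_-:=\{h<c_-\}$. By the maximum principle for
$u$, the component of $O_\pm$ containing $y_\pm$ is unbounded. It has smooth
boundary, so it contains a proper ray starting at $y_\pm$. Join these two
disjoint rays by $\gamma$, approximate the result by a locally finite polygonal
curve, erase loops and round the corners. This gives a smooth properly embedded
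line
\begin{equation*}
\Gamma\subset O_-\cup\{d(\cdot,\gamma)<1\}\cup O_+
\end{equation*}
with one end in $O_-$ and the other in $O_+$. By the Jordan curve theorem,
$\Gamma$ separates $M$ into two components.

Let $\pi_1:=S^{-1}\left(h-\frac12(c_++c_-)\right)$, let $\pi_2$ be the signed
distance to $\Gamma$, and put $\Pi:=(\pi_1,\pi_2):M\to\mathbb{R}^2$. Both
components are $1$-Lipschitz. Define
\begin{equation*}
\theta:=\min\left\{\frac S{12},\frac\eta{4S}\right\},\qquad
K:=\{|\Pi|\le\theta\tau\}.
\end{equation*}
If $x\in K$, there is $x'\in\Gamma$ with $d(x,x')\le\theta\tau$, and then
$|\pi_1(x')|\le2\theta\tau\le S\tau/6$. So $x'\notin O_\pm$, and
$d(x,\gamma)\le\theta\tau+1\le2\theta\tau$ for large $\tau$. By (\ref{s2}),
\begin{equation}\label{s4}
K\subset B_p(C_3\tau)\cap\{q_\tau\ge S^2-2\eta\},
\end{equation}
where $C_3$ is independent of $\tau$. In particular, $K$ is compact.

The Brouwer degree of $\Pi$ at $0$, on any disc containing $K$ in its interior,
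is $\pm1$. To see this, deform $\pi_2$ linearly to a smooth function which has
the same sign everywhere and has $0$ as a regular value. The zero set of $\Pi$
does not change. Up to orientation, the degree is then the signed number of
times that $\pi_1|_\Gamma$ crosses a regular value close to $0$. This number is
$\pm1$, as the ends of $\Gamma$ lie in $O_-$ and $O_+$.

Now let $t:=\tau^{3/2}$, and consider the continuous homotopy $P_s\Pi$ for
$0\le s\le t$. If $P_s\Pi(x)=0$, then $P_s|\Pi|^2(x)\le4s$ by (\ref{v7}). Hence,
for large $\tau$,
\begin{equation}\label{s5}
\nu_{x,s}(K)\ge1-\frac{4t}{\theta^2\tau^2}=1-\frac4{\theta^2\sqrt\tau}
\ge\frac12.
\end{equation}
We claim that, for fixed $\tau$, all such $x$ lie in a bounded set. Take a
compactly supported $1$-Lipschitz function $\phi\ge1_K$. By (\ref{s5}) and
(\ref{v7}), $P_s\phi\ge\frac14$ on $B_x(\frac14)$. By Lemma \ref{Low},
\begin{equation*}
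\frac14e^{\Lambda(r(x)-1)}e^{-C(1+r(x))}\le
\sup_{0\le s\le t}\int_Me^{\Lambda\rho}P_s\phi\,d\mu,
\end{equation*}
where $C$ is independent of $\Lambda$. The right side is finite by (\ref{v6}),
and the claim follows by taking $\Lambda>C$.

By the homotopy invariance of the degree, there is a point $x$ with
$P_t\Pi(x)=0$. For large $\tau$, (\ref{s2}), (\ref{s4}) and (\ref{s5}) give
\begin{equation*}
I(\nu_{x,t})\ge P_tq_\tau(x)\ge(S^2-2\eta)
\left(1-\frac4{\theta^2\sqrt\tau}\right)\ge k^2.
\end{equation*}
On the other hand, the variance of $r$ under $\nu_{x,t}$ is at most $2t$ by
(\ref{v7}), and $r\le C_3\tau$ on a set of measure at least $\frac12$. So
$D(\nu_{x,t})\le C_3\tau+2\sqrt t$. Lemma \ref{Time} now yields
\begin{equation*}
\tau^{3/2}\le C\left(1+C_3\tau+2\tau^{3/4}\right)
\end{equation*}
with constants independent of $\tau$. This is false for large $\tau$, and
therefore $S\le a_+$.
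\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have $a_+\le a$, and $4\lambda_1(M)\le a^2$ by (\ref{i1}). So Theorem
\ref{B} gives
\begin{equation*}
|\nabla\log u|^2\le a^2+\frac a2\left(a+\sqrt{a^2+8a^2}\right)=3a^2,
\end{equation*}
and for $n\le2$ Theorem \ref{C} gives $|\nabla\log u|\le a$. Equality is
attained for $n\ge3$ by Theorem \ref{Ex}, and for $n\le2$ by $f=ax_1$ and
$u=e^{ax_1}$ on $\mathbb{R}^n$.
\end{proof}

\end{document}
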